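\documentclass{elsart}

\begin{document}

\begin{frontmatter}

\title{Spin waves and the linear specific heat of
La$_{0.7-x}$Y$_{x}$Ca$_{0.3}$MnO$_{3}$ manganites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within linear spin-wave theory, we show that specific-heat curves taken at two magnetic fields determine the magnon term of an arbitrarily disordered ferromagnet. No model is needed for the magnon spectrum or for the field-independent background. The separation is given by an explicit formula, with an error bound that is optimal up to a numerical factor. A companion inequality uses only two temperatures. We apply it to published data on La$_{0.7-x}$Y$_{x}$Ca$_{0.3}$MnO$_{3}$, where spin waves were reported to be absent. It requires a magnon term at 12 K of at least $0.78\pm0.11$ ($x=0.10$) and $0.86\pm0.06$ ($x=0.15$) times the anomalous linear term. We also bound the size of rigid clusters that could supply that term, and derive the corresponding field law for the tunneling resistivity.
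\end{abstract}

\end{frontmatter}

The low-temperature specific heat of manganites is usually decomposed by fitting electronic, lattice and magnetic terms of prescribed form. In metallic samples, the linear coefficient found in this way is a few mJ/mol\,K$^2$ \cite{Hamilton,Woodfield}. Much larger values occur in cation-deficient LaMnO$_{3+\delta}$ \cite{Ghiv99} and in insulating Pr-based compounds \cite{smoly}. Excess terms of this kind have been associated with spin disorder, two-level systems, and glassy phase coexistence \cite{smoly,Raych,Banerjee}.

Ferromagnetic (FM) spin waves are hard to isolate in such fits, and a magnetic field has been used in two ways to help. The first assumes a quadratic dispersion and fits the field dependence. Roy et al.\ did this for metallic manganites \cite{Roy1} and for Pr$_{0.7}$Ca$_{0.3}$MnO$_3$, where they found very soft modes \cite{Roy2}. The second suppresses the magnetic term with a strong field and subtracts what is left \cite{Boona,Khansili}. Neither is safe in a disordered manganite. The dispersion is unknown, and at 12 K a field of 9 T leaves about two thirds of an ordinary magnon term in place.

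A clear example of the difficulty is La$_{0.7-x}$Y$_{x}$Ca$_{0.3}$MnO$_{3}$. Gusm\~ao et al.\ \cite{Gusmao} found that its linear coefficient grows sevenfold between $x=0$ and the cluster glass at $x=0.15$ \cite{Freitas}, where it is nearly halved by 9 T. They resolved no spin-wave term, and ascribed the effect to a glass of large cluster moments. They also pointed out that competing terms make the fits ambiguous, and asked for a theory of both the specific heat and the resistivity.

Here we remove this ambiguity for a gas of FM magnons with an arbitrary spectrum. We express its specific heat directly through the measured difference between two fields. We then obtain a nearly sharp lower bound that can be evaluated from the coefficients published in Ref.~\cite{Gusmao}, and examine the cluster-moment interpretation. Our main tool is the M\"obius inversion that Chen applied to the recovery of phonon spectra from specific heats \cite{Chen,Ming}. Recovering a spectrum is an ill-posed problem. The new point is that the field dependence and the separation can be obtained without it, and are stable.

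We consider spins of arbitrary lengths $S_i$, which may be ions or clusters, with
\begin{equation}
{\cal H}=-\sum_{i<j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j-h\sum_i S_i^z \;.
\label{eq:H}
\end{equation}
Energies are in kelvin, and $h=2\mu_B\mu_0H/k_B$ is 1.3434 K per tesla. The couplings may have any sign, range and distribution. The one-magnon energies above the aligned state are exactly $\omega_a+h$, where the $\omega_a$ are the eigenvalues of the quadratic form
\begin{equation}
\sum_{i<j}J_{ij}S_iS_j
\left|\frac{\phi_i}{\sqrt{S_i}}-\frac{\phi_j}{\sqrt{S_j}}\right|^2 .
\label{eq:form}
\end{equation}
The rigid shift by $h$ follows from conservation of the total $S^z$, so it also holds for double exchange. We take the aligned state to be stable, $\omega_a\ge0$. If this requires a finite field, $h$ is measured from that reference field.

Our physical approximations are that the magnons are independent, and that all other contributions form a field-independent background $c_b$. The specific heat per mole of Mn is then $c=c_b(T)+c_m(T,h)$, with
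\begin{equation}
c_m(T,h)=R\int E\!\left(\frac{\omega+h}{T}\right){\rm d}\nu(\omega)\;,
\qquad E(u)=\frac{(u/2)^2}{\sinh^2(u/2)}\;.
\label{eq:cm}
\end{equation}
Here $R$ is the gas constant and $\nu$ counts the modes per Mn ion. It can be any positive measure on $\omega\ge0$ for which $\int e^{-\omega/T}{\rm d}\nu$ is finite at every $T$. The function $c_b$ is arbitrary.

We report no new measurements. Our data are the fits $c=\gamma T+\beta T^3+\eta T^5$ of Ref.~\cite{Gusmao}, listed in Table~\ref{tab:data}. We use them only between 7 and 12 K, with their stated accuracy of 1\%.

\begin{table}
\caption{\label{tab:data}Coefficients $\gamma$ (mJ/mol\,K$^2$) and $\beta$ (mJ/mol\,K$^4$) from Ref.~\cite{Gusmao}. For $x=0$, $\eta=3.49\times10^{-4}$ (0 T) and $3.46\times10^{-4}$ (9 T) mJ/mol\,K$^6$; otherwise $\eta=0$. The last three columns give $[c(T,0)-c(T,h)]/T$ in mJ/mol\,K$^2$ from these coefficients, followed in parentheses by the value from Eq.~(\ref{eq:bloch}).}
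\begin{center}\small
\begin{tabular}{cc|cc|ccc}\hline
$x$ & $\mu_0H$ (T) & $\gamma$ & $\beta$ & 7 K & 9.5 K & 12 K\\ \hline
0 & 0 & 5.65 & 0.0766 & & & \\
 & 9 & 4.73 & 0.0790 & 0.81 (0.81) & 0.73 (0.74) & 0.64 (0.68)\\
0.10 & 0 & 14.0 & 0.216 & & & \\
 & 9 & 8.61 & 0.221 & 5.1 (5.1) & 4.9 (4.7) & 4.7 (4.3)\\
0.15 & 0 & 41.3 & 0.197 & & & \\
 & 1 & 38.2 & 0.214 & 2.3 (2.3) & 1.6 (2.0) & 0.7 (1.8)\\
 & 3 & 33.4 & 0.213 & 7.1 (6.8) & 6.5 (5.9) & 5.6 (5.3)\\
 & 6 & 27.8 & 0.221 & 12.3 (12.6) & 11.3 (11.2) & 10.0 (10.2)\\
 & 9 & 22.3 & 0.228 & 17.5 (17.5) & 16.2 (16.0) & 14.5 (14.7)\\ \hline
\end{tabular}
\end{center}
\end{table}

We begin with the general result. Write $y_h(T)=c_m(T,h)/T$, and let
\begin{equation}
d(T)=\frac{c(T,0)-c(T,h)}{T}=y_0(T)-y_h(T)
\end{equation}
be the measured difference, from which the background cancels. We suppose that $y_0$ stays bounded as $T\to0$, which allows a true linear term. The supremum of $|f|$ on $(0,T]$ is denoted by $\|f\|$. With $\mu(m)$ the M\"obius function and $X=kh/T$, define
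\begin{eqnarray}
(A_hf)(T)&=&\sum_{k,m\ge1}\frac{\mu(m)\,e^{-X}}{(km)^2}
\left\{f\!\left(\frac{T}{km}\right)\right.\nonumber\\
&&\left.{}+\int_0^1\left[2Xt+X^2(1-t)\right]
f\!\left(\frac{tT}{km}\right){\rm d}t\right\}.
\label{eq:A}
\end{eqnarray}
This operator contains no material parameter. For every spectrum $\nu$, the zero-field magnon term fixes the one in any field:
\begin{equation}
y_h=A_hy_0\;,\qquad |(A_hf)(T)|\le\frac52\,\|f\|\;.
\label{eq:field}
\end{equation}
The zero-field term is in turn fixed by the measured difference at a single $h>0$:
\begin{equation}
y_0=d+\sum_{j\ge1}A_{jh}\,d\;.
\label{eq:sep}
\end{equation}
If $d$ is known only up to an error function $r$, which includes any extrapolation to $T=0$, then
\begin{equation}
|\mbox{error in }y_0(T)|\le\left(1+5.5\,\frac{T}{h}\right)\|r\|\;.
\label{eq:err}
\end{equation}
Two curves thus determine both $c_m$ and $c_b$, and a third field tests Eq.~(\ref{eq:cm}) with no adjustable quantity. One curve cannot suffice, since a constant magnon density of states exactly imitates an electronic term.

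To prove these statements, let $\Phi_h$ be minus the magnon free energy. Boundedness of $y_0$ excludes any weight at $\omega=0$. Integrating mode by mode, and expanding the logarithm, we have
\begin{eqnarray}
\Phi_h(T)&=&\int_0^T(T-\tau)\,y_h(\tau)\,{\rm d}\tau
=-RT\int\ln\left[1-e^{-(\omega+h)/T}\right]{\rm d}\nu\nonumber\\
&=&\sum_{k\ge1}e^{-kh/T}\,G(T/k)\;,
\label{eq:Phi}
\end{eqnarray}
where $G(\tau)=R\tau\int e^{-\omega/\tau}{\rm d}\nu$. For $\tau\le T$ we have $0\le G(\tau)\le\Phi_0(\tau)\le\|y_0\|\tau^2/2$, so the double sums that follow converge absolutely. The sum $\sum_{m|n}\mu(m)$ is 1 for $n=1$ and zero otherwise. Equation~(\ref{eq:Phi}) at $h=0$ therefore gives $G(\tau)=\sum_m\mu(m)\Phi_0(\tau/m)$, and hence
\begin{equation}
\Phi_h(T)=\sum_{k,m\ge1}\mu(m)\,e^{-kh/T}\,\Phi_0\!\left(\frac{T}{km}\right).
\label{eq:mobius}
\end{equation}
For a single mode, this is the cyclotomic identity of combinatorics \cite{Rota}.

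We next differentiate twice with respect to $T$. With $n=km$, the function $\Phi_0(T/n)$ and its first two derivatives are
\[
\frac{T^2}{n^2}\int_0^1(1-t)\,y_0(tT/n)\,{\rm d}t\;,\quad
\frac{T}{n^2}\int_0^1y_0(tT/n)\,{\rm d}t\;,\quad
\frac{y_0(T/n)}{n^2}\;.
\]
The first two derivatives of $e^{-X}$ are $Xe^{-X}/T$ and $(X^2-2X)e^{-X}/T^2$. The product rule gives exactly the terms of Eq.~(\ref{eq:A}). On bounded temperature intervals all differentiated terms are uniformly $O(n^{-2})$, which justifies termwise differentiation. Thus $y_h=A_hy_0$.

The kernel in the braces of Eq.~(\ref{eq:A}) is positive, and $\sum_m|\mu(m)|/m^2=15/\pi^2$. It follows that
\begin{equation}
|(A_hf)(T)|\le\frac{15}{\pi^2}\,\|f\|\sum_{k\ge1}\frac{q(kh/T)}{k^2}\;,
\quad q(X)=e^{-X}\left(1+X+\frac{X^2}{2}\right).
\label{eq:q}
\end{equation}
Since $q$ decreases from $q(0)=1$, this completes Eq.~(\ref{eq:field}).

Now apply Eq.~(\ref{eq:field}) to the spectrum $\nu$, and to the same spectrum shifted by $h$. Subtraction gives $A_{jh}d=y_{jh}-y_{(j+1)h}$. The sum over $j$ telescopes, and $y_{jh}(T)\to0$ by dominated convergence, which proves Eq.~(\ref{eq:sep}). Finally, $\int_0^\infty q\,{\rm d}X=3$ implies $\sum_{j\ge1}q(jkh/T)\le3T/(kh)$. Inserting this in Eq.~(\ref{eq:q}) gives Eq.~(\ref{eq:err}), because $45\zeta(3)/\pi^2<5.5$.

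The error bound is close to the best possible. Adding a density of states $\lambda\omega$ changes $y_0(T)$ by $6\zeta(3)R\lambda T$. It changes $d$ by only
\[
\frac{R\lambda}{T}\int_0^\infty\min(\omega,h)\,E(\omega/T)\,{\rm d}\omega
\le\frac{\pi^2}{3}R\lambda h\;.
\]
Adding a constant density changes $y_0$ by at least as much as it changes $d$. The factor in Eq.~(\ref{eq:err}) therefore cannot be less than $\max(1,\,2.19\,T/h)$, and ours is within a factor of four of this limit. No similar bound exists for the spectrum itself. Multiplying a constant density by $1+\cos(s\ln\omega)$ changes $y_0$ by a fraction of at most $(3/\pi^2)|\Gamma(3+is)\zeta(2+is)|$, which is exponentially small at large $s$.

As a first application, suppose that the magnon term is linear up to $T$, with $y_0=\gamma$. By Eq.~(\ref{eq:field}), its field dependence must be that of a constant density of states,
\begin{equation}
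y_h(T)=\gamma\left[1-\frac{3}{\pi^2}\int_0^{h/T}E(u)\,{\rm d}u\right].
\label{eq:linear}
\end{equation}
At 9.5 K and 9 T this gives $d/\gamma=0.37$. The measured ratios are 0.35 for $x=0.10$ and 0.39 for $x=0.15$, against 0.13 for the metallic parent. This comparison is only indicative, because the measured $c/T$ turns down at low temperature.

Equation~(\ref{eq:sep}) needs the whole curves, whereas the published coefficients cover a limited range. We therefore derive a bound that uses only the ends of that range. Let $\Delta c(T)$ be the drop of the specific heat on applying a field of at most 9 T. Then, for every spectrum,
\begin{equation}
c_m(12\,{\rm K},0)\ \ge\
\frac{\Delta c(7\,{\rm K})+\Delta c(12\,{\rm K})}{0.70}\;.
\label{eq:bound}
\end{equation}
Boundedness of $y_0$ is not needed here. Nor is a rigid shift: it is enough that the field raise no mode by more than $h=12.1$ K.

Since $E$ is decreasing, it suffices to treat one mode that shifts by the full 12.1 K. Define
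\[
P_T(\omega)=1-\frac{E((\omega+h)/T)}{E(\omega/T)}\;,\qquad
Q(\omega)=P_7(\omega)\,\frac{E(\omega/7)}{E(\omega/12)}\;.
\]
Equation~(\ref{eq:bound}) follows on integrating the inequality $P_{12}+Q\le0.70$ against $RE(\omega/12)\,{\rm d}\nu$.

To prove this inequality, note that $L(u)=-E'(u)/E(u)=\coth(u/2)-2/u$ is the Langevin function of $u/2$. It is concave and rises from 0 to 1. The product $uL(u)$ is convex, since $(v\coth v)''=2(v\coth v-1)/\sinh^2v\ge0$. We also have
\begin{eqnarray*}
P_T(\omega)&=&1-\exp\left[-\int_0^{h/T}L(\omega/T+s)\,{\rm d}s\right],\\
\ln\frac{E(\omega/7)}{E(\omega/12)}&=&-\int_{1/12}^{1/7}\omega L(\omega t)\,{\rm d}t\;.
\end{eqnarray*}
Hence $P_T$ is increasing, concave and smaller than $1-e^{-h/T}$, while $\ln Q$ is concave and $Q\le P_7$. At $\omega=20$ one finds $P_{12}=0.2868$, $P_{12}'=0.00800$, $Q=0.3873$ and $Q'/Q=-0.02166$. In particular, $Q$ decreases for $\omega\ge20$. Four ranges now cover all energies.
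\begin{itemize}
\item For $\omega\le8$, the sum $P_{12}+Q$ is at most $P_{12}(8)+P_7(8)<0.175+0.416$.
\item For $8\le\omega\le36$, the tangents to $P_{12}$ and $\ln Q$ at $\omega=20$ bound the sum by $0.2868+0.00800\,s+0.3873\,e^{-0.02166\,s}$, with $s=\omega-20$, up to rounding errors below $10^{-3}$. This function is convex, and its values at the two ends are 0.693 and 0.689.
\item For $36\le\omega\le60$, the sum is at most $P_{12}(60)+Q(36)<0.478+0.217$.
\item For $\omega\ge60$, it is at most $1-e^{-h/12}+Q(60)<0.636+0.061$.
\end{itemize}
All four bounds are below 0.70, which completes the proof. The sum equals 0.674 at $\omega=20$, so the constant is within 4\% of the best one.

\begin{table}
\caption{\label{tab:bound}Lower bound (\ref{eq:bound}) on the zero-field magnon specific heat at 12 K. Specific heats are in mJ/mol\,K. The uncertainties are the worst case for 1\% errors in each of the four values of $c$ that enter.}
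\begin{center}
\begin{tabular}{c|cc|cc}\hline
$x$ & $\Delta c$(7 K) & $\Delta c$(12 K) & Bound on $c_m$ & Bound on $c_m/\gamma T$\\ \hline
0 & 5.7 & 7.6 & $19\pm10$ & $0.28\pm0.15$\\
0.10 & 36.0 & 56.0 & $131\pm19$ & $0.78\pm0.11$\\
0.15 & 122.4 & 174.4 & $424\pm30$ & $0.86\pm0.06$\\ \hline
\end{tabular}
\end{center}
\end{table}

The results are given in Table~\ref{tab:bound}. For $x=0.15$, the bound of 424 mJ/mol\,K is as large as the entire yttrium-induced increase of $\gamma T$ at 12 K, which is 428 mJ/mol\,K. Simple subtraction of the 9 T curve would give only 174 mJ/mol\,K. The bound concerns the size of $c_m$. A fit to $\gamma T+\beta T^3$ distributes this term between both coefficients.

We now examine whether Eq.~(\ref{eq:cm}) is adequate for these samples. It could fail if the field stiffened the modes by rearranging the glassy state. One check is to discard the zero-field curve. With the 1 T or the 3 T curve of $x=0.15$ as reference, Eq.~(\ref{eq:bound}) still gives $c_m/\gamma T\ge0.85$ and 0.64 at those fields, although its constant is wasteful for the smaller field steps.

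A second check is to find one spectrum that reproduces all the fields. The usual density $\propto\omega^{1/2}$, used in Refs.~\cite{Roy1,Roy2}, gives
\begin{equation}
y_h(T)=\frac{\delta\sqrt T}{\zeta(5/2)}\sum_{k\ge1}\frac{e^{-X}}{k^{5/2}}
\left(1+\frac{4X}{5}+\frac{4X^2}{15}\right),\qquad X=\frac{kh}{T}\;.
\label{eq:bloch}
\end{equation}
We fix $\delta$ from the single value of $d$ at 7 K and 9 T. This gives 0.56, 3.56 and 12.1 mJ/mol\,K$^{5/2}$ for $x=0$, 0.10 and 0.15. The other fifteen differences in Table~\ref{tab:data} are then predicted. Fourteen agree to about 1\% of the total $c/T$ or better, and the remaining one (1 T, 12 K) to 1.7\%. The decrease of $d$ with $T$ also explains why the fitted ``phonon'' coefficient $\beta$ is larger in a field.

For a dispersion $Dk^2$ one has $\delta=0.113R\,(k_Ba^2/D)^{3/2}$, with $a\simeq3.86$~\AA. The effective stiffnesses are then about 180, 53 and 23 meV\,\AA$^2$. The first has a wide uncertainty, but agrees with the neutron value of about 170 meV\,\AA$^2$ for La$_{0.67}$Ca$_{0.33}$MnO$_3$ \cite{Lynn}. The last is close to the value in Pr$_{0.7}$Ca$_{0.3}$MnO$_3$, which was attributed to the Pr moments \cite{Roy2}; the present compounds have no rare-earth moments. Even for $x=0.15$, this spectrum has only 0.03 magnons per Mn ion at 12 K, which supports the neglect of their interactions.

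Two arguments against spin waves were raised in Ref.~\cite{Gusmao}. The first is that a $T^{3/2}$ term fits poorly below 4 K. This concerns one particular spectrum, and does not affect Eq.~(\ref{eq:bound}). The second is that the fitted $T^{3/2}$ amplitude hardly changes with field. Genuine magnons, however, can behave in just this way. Let us match $\gamma+\delta_{\rm fit}\sqrt T+\beta T^2$ to Eq.~(\ref{eq:bloch}) in value, slope and curvature at one temperature. The operator $T\partial_T(T\partial_T-2)$ removes $\gamma$ and $\beta$, leaving
\begin{equation}
\frac{\delta_{\rm fit}}{\delta}=\frac{1}{\zeta(5/2)}\sum_{k\ge1}
\frac{e^{-X}}{k^{5/2}}
\left(1+\frac{4X}{3}+\frac{16X^2}{15}+\frac{16X^3}{15}-\frac{16X^4}{45}\right).
\end{equation}
At $h/T=2$, that is, 9 T and 6 K, this ratio is 1.06, while the true magnon term has fallen by 61\%. The fit transfers the field dependence to the other coefficients.

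A large magnon term is also what weakened bonds should produce. Lowering any $J_{ij}$ lowers the form (\ref{eq:form}), so by the min--max principle no $\omega_a$ can rise. As long as the aligned state remains stable, cutting the ferromagnet (\ref{eq:H}) into clusters can only increase $c_m$, at every temperature and field.

The alternative explanation, in which the heat is stored in the orientations of rigid cluster moments, can be tested without Eq.~(\ref{eq:cm}). Let $\bar n$ be the number of Mn ions divided by the number of clusters. Suppose that, for $x=0.15$, the cluster moments supply the excess term $\gamma'T$ between 7 and 12 K, with $\gamma'=41.3-5.65=35.65$ mJ/mol\,K$^2$. A cluster of $n_i$ ions has spin at most $2n_i$, and hence at most $4n_i+1$ states. By concavity of the logarithm, the entropy of all the moments lies between zero and $R\ln(4\bar n+1)/\bar n$. Its increase from 7 to 12 K then requires
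\begin{equation}
\frac{\ln(4\bar n+1)}{\bar n}\ge\frac{\gamma'\times5\,{\rm K}}{R}=0.0214\;,
\qquad\mbox{so that}\quad\bar n<340\;.
\label{eq:entropy}
\end{equation}
This holds in thermal equilibrium for any interactions and anisotropies, and corresponds to a cube of edge 2.7 nm.

The limit is much stronger if the moments perform small oscillations about a frozen configuration, collinear or not, as in the spin-glass theory \cite{Walker} invoked in Ref.~\cite{Gusmao}. Each moment is one canonical pair. It gives one normal mode, which contributes at most $k_B$, and therefore
\begin{equation}
\bar n\le\frac{R}{\gamma'\times12\,{\rm K}}<20\;.
\label{eq:count}
\end{equation}
Such a cluster has fewer ions than a $3\times3\times3$ cube. If the moments are required to supply only the field-dependent part $\Delta c$, the same two arguments give $\bar n<840$ and $\bar n<48$. Larger clusters may well control the glassy relaxation \cite{Freitas}, but their orientations cannot store the observed heat.

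The same methods apply to the resistivity. Following Rozenberg et al.\ \cite{Rozenberg}, Gusm\~ao et al.\ used the tunneling expression
\begin{equation}
\rho=\frac{\rho_U}{1+\varepsilon\langle\cos\theta_{ij}\rangle}\;,
\label{eq:rho}
\end{equation}
where $\theta_{ij}$ is the angle between neighboring moments. We take $\rho_U$ and $\varepsilon$ to be positive constants, and $\cos\theta_{ij}={\bf S}_i\cdot{\bf S}_j/(S_iS_j)$. In linear spin-wave theory about the aligned state,
\begin{equation}
\Lambda_h(T)\equiv\frac{1+\varepsilon}{\rho_U}-\frac{1}{\rho(T,h)}
=\frac{\varepsilon}{\rho_U}\sum_a\frac{w_a}{e^{(\omega_a+h)/T}-1}\;.
\label{eq:Lambda}
\end{equation}
The weight $w_a\ge0$ is the squared modulus in Eq.~(\ref{eq:form}), evaluated for the normalized mode $a$ and averaged over the tunneling bonds. Expanding the Bose factor gives a series of the form (\ref{eq:Phi}), with $G(\tau)$ replaced by $(\varepsilon/\rho_U)\sum_aw_ae^{-\omega_a/\tau}$. If $\Lambda_0=O(T^p)$ for some $p>1$, the inversion again converges absolutely, and
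\begin{equation}
\Lambda_h(T)=\sum_{k,m\ge1}\mu(m)\,e^{-kh/T}\,
\Lambda_0\!\left(\frac{T}{km}\right).
\end{equation}
One resistivity curve in the aligned state thus fixes those at all higher fields. Equation~(\ref{eq:Lambda}) also shows that $\rho$ cannot decrease on heating, whatever the signs of the couplings. The observed resistivity minimum must then come from junctions that are not aligned, or from another mechanism. It need not involve the excitations that dominate the specific heat.

In summary, the specific heat of independent FM magnons can be separated from any field-independent background by measurements at two fields, uniquely and stably, for arbitrary disorder. Within this description, the published data on yttrium-doped La$_{0.7}$Ca$_{0.3}$MnO$_3$ require a magnon term at 12 K of at least about four fifths of the anomalous linear term. A single amplitude per sample accounts for the field dependence between 7 and 12 K. For $x=0.15$, rigid cluster moments could supply the excess only if the clusters averaged fewer than 340 Mn ions, or fewer than 20 in the harmonic regime.

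Some questions remain open. We have not evaluated Eq.~(\ref{eq:sep}) on these samples, since that needs the full curves, and we make no claim that Eq.~(\ref{eq:bloch}) holds below 7 K. Subtracting Eq.~(\ref{eq:bloch}) leaves field-independent linear coefficients of about 4, 6 and 14 mJ/mol\,K$^2$. With that spectrum, roughly a quarter of the increase of $\gamma$ at $x=0.15$ has another origin. Finally, the microscopic cause of the softening is not determined by our analysis, and inelastic neutron scattering on the doped samples could test it directly.

\end{document}
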